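\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Free Loop Space Homology of $(n-1)$-connected $2n$-manifolds]
{A Short Computation of the Free Loop Space Homology of $(n-1)$-connected $2n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beben and Seeliger's theorem that the free loop space homology of an $(n-1)$-connected $2n$-manifold $M$, over the integers or a field, is the homology of an explicit three-term complex. The proof applies whenever $n\geq 3$ and $H_n(M)$ has rank at least $2$, which includes all their cases. It replaces loop space decompositions and inertness theorems by a minimal degree argument in the path fibration, and it needs no Koszul duality or Hochschild homology.
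\end{abstract}

\maketitle

\section{Introduction}

The free loop space $\mc LX$ of a space $X$ consists of all maps $S^1\to X$. It fibers over $X$ with fiber the based loop space $\Omega X$, and rotation of loops induces the \emph{BV-operator} $\Delta\colon H_*(\mc LX)\to H_{*+1}(\mc LX)$. Beben and Seeliger~\cite{BS} computed $H_*(\mc LX)$ for most $(n-1)$-connected $2n$-manifolds. We show that their computation can be done using only basic properties of the Serre spectral sequence.

Homology has coefficients in $R$, which is $\Z$ or a field, unless other coefficients are shown. Let $n\geq 2$, and let $M$ be a closed oriented $(n-1)$-connected $2n$-manifold. Choose a basis $a_1,\ldots,a_m$ of $H_n(M;\Z)$, with dual basis $a_1^*,\ldots,a_m^*$, and put
$$
c_{ij}=\langle a_i^*\cup a_j^*,[M]\rangle .
$$
Then $c_{ji}=(-1)^nc_{ij}$, and the matrix $(c_{ij})$ is invertible over $\Z$ by Poincar\'e duality.

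Write $A=H_n(M)$ and $K=H_{2n}(M)$, and let $V$ be the free $R$-module on generators $u_1,\ldots,u_m$ of degree $n-1$. With $[x,y]=xy-(-1)^{|x||y|}yx$, the element
$$
\chi=\sum_{i<j}c_{ij}[u_i,u_j]+\sum_i c_{ii}u_i^2=\sum_{i,j}c_{ij}u_iu_j
$$
generates a two-sided ideal $I$ of the tensor algebra $T(V)$. Set $U=T(V)/I$. The complex of~\cite{BS} is
$$
0\longrightarrow K\otimes U\stackrel{d'}{\longrightarrow}A\otimes U\stackrel{d}{\longrightarrow}U\longrightarrow 0,
$$
$$
d(a_i\otimes y)=[u_i,y],\qquad d'([M]\otimes y)=\sum_{i,j}c_{ij}\,a_j\otimes[u_i,y].
$$
Its homology modules, graded by total degree, are
$$
\mc Q=U/\im d,\qquad \mc W=\ker d/\im d',\qquad \mc Z=\ker d'.
$$

\begin{theorem}
\label{TMain1}
If $n\geq 3$ and $m\geq 2$, then
$$
H_*(\mc LM)\cong\mc Q\oplus\mc W\oplus\mc Z
$$
as graded $R$-modules.
\end{theorem}

This contains the main result of Beben and Seeliger~\cite[Theorem 1.1]{BS}. They assume that $m\geq 1$ and $n\neq 2$, and that either $n\neq 4,8$ or cup product squares in $\tilde H^*(M)$ are trivial. Both alternatives rule out $m=1$. Indeed, if $m=1$ then $c_{11}=\pm1$, so $a_1^*$ has nonzero square and $M$ is homotopy equivalent to the cone on a map $S^{2n-1}\to S^n$ of Hopf invariant $\pm1$. By Adams~\cite{Adams}, such a map with $n\geq2$ exists only for $n=2,4,8$.

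The partial description of $\Delta$ in~\cite[Theorem 1.2]{BS} follows quickly, and we include it for completeness. Let $S(-)$ denote the free graded commutative algebra. When $n$ is odd, the abelianization $U\to S(V)$ and the substitution $[M]\mapsto\sum_{i<j}c_{ij}a_ia_j$ induce a map
$$
\eta\colon\mc Q\oplus\mc W\oplus\mc Z\longrightarrow S(A)\otimes S(V).
$$
On its target, define $D(b\otimes q)=\sum_i ba_i\otimes\partial q/\partial u_i$.

\begin{theorem}
\label{TMain2}
Let $R=\Q$, let $n>3$ be odd, and let $m\geq2$. Then $\Delta$ maps $\mc Q$ into $\mc W$, maps $\mc W$ into $\mc Z$, and vanishes on $\mc Z$. The isomorphism of Theorem~\ref{TMain1} can be chosen so that $\eta\circ\Delta=D\circ\eta$ on $\mc Q\oplus\mc W$.
\end{theorem}

The difficult step in Theorem~\ref{TMain1} is the isomorphism $H_*(\Omega M)\cong U$. In~\cite{BS} it has three ingredients: the theorem of Beben and Theriault~\cite{BT} that $\Omega M$ is a retract of $\Omega(M-*)$, the theory of inert cell attachments~\cite{FT,HL}, and a comparison of spectral sequences that finds the Hurewicz image of the adjoint of the attaching map.

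Berglund and B\"orjeson~\cite{BB1} take another route, through formality, Koszul duality and the identification of free loop space homology with Hochschild cohomology. They work over a field, treat more manifolds (including the case $n=2$), and also compute the loop product. Their sequel~\cite{BB2} allows integer coefficients when $H_*(\Omega M)$ is known to be free. Basu and Basu~\cite{BaBa} compute $H_*(\Omega M)$ for all $m\geq2$ using the cobar construction, Koszul duality and the diamond lemma. The additional cases with $n=4,8$ in Theorem~\ref{TMain1} are therefore within reach of known methods, and what we offer is the proof.

Our observation is that the middle column of the spectral sequence of the path fibration lists all solutions of $\sum_j u_jy_j=0$ in $H_*(\Omega M)$, before anything else is known about that ring. A minimal degree argument then shows that the $u_j$ are not left zero divisors. This clears the last column, and the presentation of the ring can be read off. An induction of the same kind is known for the abstract algebra $U$ over a field; see Dubois-Violette~\cite[Section 2]{DV}. The saving comes from running it in $H_*(\Omega M)$ itself, so that no algebraic model has to be compared with the space.

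The other ideas are not new. Lemma~\ref{LDiff} is a case of the description of the first differential due to Fadell and Hurewicz~\cite{FH} and Brown~\cite{Brown}, and such formulas were applied to free loop spaces in~\cite{McCleary,BS}. We prove it directly. The degree count in Section~\ref{SMain1} and the comparison map in Section~\ref{SMain2} come from~\cite{BS}.

\section{A Lemma on Differentials}

Replace $M$ by a homotopy equivalent complex $M_n\cup e^{2n}$, where $M_n$ is a wedge of $m$ copies of $S^n$ with basepoint $*$. Let $H=H_*(\Omega M)$ be the Pontrjagin ring, with paths composed from left to right. We also write $u_i$ for the image of $a_i$ under the transgression
$$
H_n(M;\Z)\cong\pi_n(M)\cong\pi_{n-1}(\Omega M)\cong H_{n-1}(\Omega M;\Z),
$$
and we use the same name for an integral class and its image in $H$.

Let $X$ be either $\mc LM$ or the contractible space $\mc PM$ of paths ending at $*$. In both cases $p(\gamma)=\gamma(0)$ defines a fibration $p\colon X\to M$ with fiber $\Omega M$. Its homology Serre spectral sequence $\{E^r,\delta^r\}$ has three nonzero columns,
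$$
E^2_{0,*}=H,\qquad E^2_{n,*}=A\otimes H,\qquad E^2_{2n,*}=K\otimes H,
$$
so only $\delta^n$ and $\delta^{2n}$ can be nonzero. The middle column is $H_*(p^{-1}(M_n),\Omega M)$, and on it $\delta^n$ is the boundary map of this pair.

\begin{lemma}
\label{LDiff}
For $y\in H$, let $\theta_i(y)=u_iy$ if $X=\mc PM$, and $\theta_i(y)=[u_i,y]$ if $X=\mc LM$. Then
$$
\delta^n(a_i\otimes y)=\theta_i(y),\qquad
\delta^n([M]\otimes y)=\pm\sum_{i,j}c_{ij}\,a_j\otimes\theta_i(y),
$$
where the sign depends only on $n$.
\end{lemma}

\begin{proof}
Represent $a_i$ by $g\colon(D^n,S^{n-1})\to(M_n,*)$. For $x\in D^n$, let $\gamma_x$ be the image under $g$ of the segment from $x$ to a basepoint $x_0\in S^{n-1}$. Then $x\mapsto\gamma_x$ lifts $g$ to $\mc PM$, so its restriction $S^{n-1}\to\Omega M$ represents $u_i$. Define $G\colon D^n\times\Omega M\to X$ by
$$
G(x,\omega)=\gamma_x\,\omega\quad\text{if }X=\mc PM,\qquad
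G(x,\omega)=\gamma_x\,\omega\,\gamma_x^{-1}\quad\text{if }X=\mc LM.
$$
This map covers $g$, and over $x_0$ it is homotopic to the identity of $\Omega M$. Hence $a_i\otimes y=G_*([D^n]\times y)$, and taking boundaries gives
$$
\delta^n(a_i\otimes y)=G_*([S^{n-1}]\times y).
$$
For $\mc PM$ this is $u_iy$. For $\mc LM$, since $[S^{n-1}]$ is primitive, it is $u_iy+(-1)^{|u_i||y|}y\bar u_i$, where $\bar u_i$ is the class of $x\mapsto\gamma_x^{-1}$. Reversing loops inverts elements of $\pi_{n-1}(\Omega M)$, so $\bar u_i=-u_i$. This proves the first formula.

The second follows from the first by naturality. The map $(p,\id)\colon X\to M\times X$ is a map of fibrations from $p$ to $\id\times p$. It covers the diagonal $\psi\colon M\to M\times M$ and is the identity on fibers. By the K\"unneth theorem, the spectral sequence of $\id\times p$ is $H_*(M)\otimes E^r$ with differential $1\otimes\delta^r$, taken with the Koszul sign. Thus
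\begin{equation}
\label{ENat}
(\psi_*\otimes1)\,\delta^n([M]\otimes y)=(1\otimes\delta^n)(\psi_*[M]\otimes y)
\end{equation}
in $H_*(M)\otimes H_*(M)\otimes H$. As $\psi_*$ is dual to the cup product,
$$
\psi_*a_j=a_j\otimes1+1\otimes a_j,\qquad
\psi_*[M]=[M]\otimes1+1\otimes[M]\pm\sum_{i,j}c_{ij}\,a_j\otimes a_i.
$$
Write $\delta^n([M]\otimes y)=\sum_ja_j\otimes y_j$. The component of~\eqref{ENat} in $A\otimes1\otimes H$ reads
$$
\sum_j a_j\otimes1\otimes y_j=\pm\sum_{i,j}c_{ij}\,a_j\otimes1\otimes\theta_i(y),
$$
which is the second formula.
\end{proof}

\section{Based Loop Space Homology}

Take $X=\mc PM$ and put $v_j=\sum_ic_{ij}u_i$. Since $(c_{ij})$ is invertible, $v_1,\ldots,v_m$ is another basis of $H_{n-1}(\Omega M;\Z)$. Lemma~\ref{LDiff} gives
$$
\delta^n\Big(\sum_ja_j\otimes y_j\Big)=\sum_ju_jy_j,\qquad
\delta^n([M]\otimes w)=\pm\sum_ja_j\otimes v_jw.
$$
No later differential enters or leaves the middle column, and $\mc PM$ is contractible. So $\delta^n$ is exact at that column. In other words, for $y_1,\ldots,y_m\in H$,
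\begin{equation}
\label{EKey}
\sum_ju_jy_j=0\quad\Longleftrightarrow\quad
(y_1,\ldots,y_m)=(v_1w,\ldots,v_mw)\ \text{ for some }w\in H.
\end{equation}
If the $y_j$ all have degree $k$, we may take $w$ of degree $k-(n-1)$. The basis $(a_j)$ was arbitrary, so~\eqref{EKey} holds for \emph{every} basis $(u_j)$ of $H_{n-1}(\Omega M;\Z)$, with a corresponding basis $(v_j)$.

\begin{proposition}
\label{PLoop}
Let $n\geq2$ and $m\geq2$.
\begin{enumerate}
\item[(i)] If $u$ belongs to a basis of $H_{n-1}(\Omega M;\Z)$, then left multiplication by $u$ is injective on $H$.
\item[(ii)] The algebra map $\phi\colon T(V)\to H$ given by $u_i\mapsto u_i$ induces an isomorphism $U\cong H$.
\item[(iii)] $U$ is a free $R$-module.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of part (i)]
Suppose not. Among all pairs $(u,y)$ with $u$ a member of a basis, $y\neq0$ homogeneous and $uy=0$, choose one with $|y|$ least. Take a basis with $u_1=u$ and apply~\eqref{EKey} to $(y,0,\ldots,0)$. Since $m\geq2$, we get $w$ with
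$$
y=v_1w,\qquad 0=v_2w.
$$
Then $w\neq0$ and $|w|<|y|$, so the pair $(v_2,w)$ contradicts our choice.
\end{proof}

\begin{proof}[Proof of part (ii)]
By part (i) applied to $v_1$, the differential $\delta^n$ is injective on $K\otimes H$. Hence $\delta^{2n}=0$, and
$$
H\Big/\sum_ju_jH=E^{\infty}_{0,*}=R,
$$
concentrated in degree $0$. By induction on degree, $\phi$ is onto.

Regard the $v_j$ also as elements of $V$, so that $\sum_ju_jv_j=(-1)^n\chi$ in $T(V)$. Taking $w=1$ in~\eqref{EKey} gives $I\subseteq\ker\phi$. We prove the reverse inclusion by induction on degree, starting from the fact that $\phi$ is injective in degree $0$. An element of $\ker\phi$ of positive degree has the form $t=\sum_ju_jt_j$. By~\eqref{EKey} and surjectivity, there is a homogeneous $s\in T(V)$ with $\phi(t_j)=\phi(v_js)$ for all $j$. Each $t_j-v_js$ lies in $I$ by induction, and therefore so does
\[
t=\sum_ju_j(t_j-v_js)+(-1)^n\chi s.\qedhere
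\]
\end{proof}

\begin{proof}[Proof of part (iii)]
We may assume $R=\Z$. For each prime $\ell$, part (ii) shows that the ring $H_*(\Omega M;\F_\ell)$ is generated by integral classes. So $H\otimes\F_\ell\to H_*(\Omega M;\F_\ell)$ is onto, and $\Tor(H,\F_\ell)=0$ by the universal coefficient theorem. Thus $U\cong H$ is torsion-free. It is finitely generated in each degree, hence free.
\end{proof}

\section{Proof of Theorem~\ref{TMain1}}
\label{SMain1}

Now take $X=\mc LM$. By Lemma~\ref{LDiff} and Proposition~\ref{PLoop}, the page $(E^n,\delta^n)$ is the complex of the introduction, up to the sign of $d'$. So the three columns of $E^{n+1}$ are $\mc Q$, $\mc W$ and $\mc Z$. The degrees occurring in $U$ are multiples of $n-1$, so these columns lie in total degrees congruent to $0$, $1$ and $2$ modulo $n-1$, respectively.

The remaining differential $\delta^{2n}\colon\mc Z\to\mc Q$ has image in degrees congruent to $1$. As $n-1\geq2$, the module $\mc Q$ is zero in those degrees. Hence $E^{n+1}=E^\infty$, and the filtration of $H_*(\mc LM)$ gives exact sequences of graded modules
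$$
0\to\mc Q\to\mc F\to\mc W\to0,\qquad
0\to\mc F\to H_*(\mc LM)\to\mc Z\to0.
$$
The first splits because $\mc Q$ and $\mc W$ are never both nonzero in the same degree. The second splits because $\mc Z$ is free, being a submodule of the free module $K\otimes U$ over a principal ideal domain. \qed

\section{Proof of Theorem~\ref{TMain2}}
\label{SMain2}

Here $n-1\geq4$. Thus $\mc Q$, $\mc W$ and $\mc Z$ are exactly the parts of $H_*(\mc LM)$ in degrees congruent to $0$, $1$ and $2$ modulo $n-1$, and there is no homology in degrees congruent to $3$. This gives the first assertion.

Let $P$ be a topological abelian group of type $K(\Z^m,n)$, and let $f\colon M\to P$ be a based map inducing an isomorphism on $\pi_n$. As groups, $\mc LP\cong P\times\Omega P$, so the rational Pontrjagin ring of $\mc LP$ is $S(A)\otimes S(V)$. Here $(\Omega f)_*$ is abelianization, and evaluating the products $a_i^*\cup a_j^*$ shows that $f_*[M]=\pm\sum_{i<j}c_{ij}a_ia_j$.

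The summands $\mc Q$, $\mc W$, $\mc Z$ have Serre filtration at most $kn$ and degrees congruent to $k$, for $k=0,1,2$ respectively. So $(\mc Lf)_*$ carries them into $S^k(A)\otimes S(V)$, and is determined on each by the map of $E^\infty$ pages. That map is induced by $f_*\otimes(\Omega f)_*$. Hence $(\mc Lf)_*=\eta$, up to a sign on $\mc Z$.

The circle acts on $\mc LP$ by group automorphisms and $[S^1]$ is primitive, so $\Delta$ is a derivation of the Pontrjagin ring, as observed by Tamanoi~\cite{Tamanoi}. Constant loops are fixed, so $\Delta a_i=0$. The class $\Delta u_i\in H_n(\mc LP)\cong H_n(P)$ is the homology suspension of $u_i$, namely $\epsilon a_i$ for a sign $\epsilon$ independent of $i$. Therefore
$$
\Delta(b\otimes q)=\epsilon(-1)^{|b|}D(b\otimes q).
$$
Since $(\mc Lf)_*$ commutes with $\Delta$, we obtain $\eta\circ\Delta=D\circ\eta$ up to one sign on $\mc Q$ and one sign on $\mc W$. Multiplying the embeddings of $\mc W$ and $\mc Z$ in $H_*(\mc LM)$ by suitable signs removes both. \qed

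\end{document}
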